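# Carleson measures and the Berezin transform in weakly pseudoconvex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Berezin transform does not characterize the Carleson measures of Bergman spaces in general pseudoconvex domains. There are counterexamples in every dimension, and for $n\ge3$ the domain can be smooth and strongly pseudoconvex outside a circle. For $p\ne2$ the characterization already fails in a finite type domain of $\mathbb C^3$. On the other hand, for $p=2$ we extend it beyond the domains with bounded intrinsic geometry, to a class containing all bounded preimages of convex domains under polynomial maps.

## 0. Introduction

Carleson measures first appeared in [C], as a tool for the corona theorem. Let $D\subset\subset\mathbb C^n$ be a domain, $\nu$ the Lebesgue measure, and $A^p(D)$, $0<p<\infty$, the space of holomorphic functions in $L^p(D,\nu)$. Given a finite positive Borel measure $\mu$ on $D$, denote by $M_p(\mu)\in[0,+\infty]$ the best constant in
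$$\int_D|f|^p\,d\mu\le M_p(\mu)\,\|f\|_p^p\qquad\forall f\in A^p(D).$$
We say that $\mu$ is a *Carleson measure* of $A^p(D)$ if $M_p(\mu)<+\infty$. These measures were described geometrically by Hastings [H] and Luecking [Lu] in the unit disk $\Delta$, and by Cima and Mercer [CM] in strongly pseudoconvex domains. In all these cases they do not depend on $p$.

Let $K=K_D$ be the Bergman kernel and put $k_z=K(\cdot,z)/\sqrt{K(z,z)}$. The *Berezin transform* of $\mu$ is
$$B\mu(z)=\int_D|k_z|^2\,d\mu ,$$
and clearly $\sup B\mu\le M_2(\mu)$. Abate and Saracco [AS] proved that in a strongly pseudoconvex domain, for any $p$, the Carleson measures of $A^p(D)$ are exactly the measures with bounded Berezin transform. Earlier results are in [DW] for the ball and, when $p=2$, in [Li] for strongly pseudoconvex domains and in [BBCZ] for symmetric domains. An extension of the theory to finite type domains was suggested in [A].

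For $p=2$, the theorem was extended to convex domains of finite type in [LLW]. Thuc [T] proved it for the pseudoconvex domains whose kernel satisfies an off-diagonal lower bound (see (2.2) below). These include Zimmer's domains with bounded intrinsic geometry [Z], which are also the setting of the recent paper [COT]. Thuc raised the question of whether boundedness of $B\mu$ suffices in a general bounded pseudoconvex domain.

Our first result needs neither an off-diagonal lower bound nor boundary regularity (see Theorem 2.1 for a more general statement, which contains Thuc's criterion):

**Theorem 0.1:** *Let $F\colon\mathbb C^n\to\mathbb C^N$ be a polynomial map of degree at most $d$, let $G\subset\mathbb C^N$ be a convex domain, and let $D$ be a bounded component of $F^{-1}(G)$. Then every finite positive Borel measure $\mu$ on $D$ satisfies*
$$\sup B\mu\le M_2(\mu)\le C_n\,d^{\,n}\sup B\mu,$$
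*where $C_n$ depends only on $n$.*

This covers all bounded polynomial polyhedra and all bounded domains $\{\sum|P_j|^2<1\}$ defined by polynomials. Among the latter is a bounded version of an example of Herbort [He1]. It does not have bounded intrinsic geometry, and it shows that the restriction to $p=2$ is necessary (see Theorem 3.2):

**Theorem 0.2:** *In the smooth pseudoconvex domain of finite type*
$$\{z\in\mathbb C^3\mid |z_1|^6+|z_1z_2|^2+|z_2|^6+|z_3|^2<1\}$$
*no two of the spaces $A^p$ have the same Carleson measures. The Carleson measures of $A^p$ coincide with the measures having bounded Berezin transform if and only if $p=2$.*

Our main result is a negative answer to Thuc's question (see Theorems 4.3 and 5.3):

**Theorem 0.3:** *For every $n\ge1$ there are a bounded pseudoconvex domain $D\subset\mathbb C^n$ and a finite positive Borel measure $\mu$ on $D$ such that $B\mu$ is bounded, but $\mu$ is not a Carleson measure of $A^p(D)$ for any $p\in(0,+\infty)$. If $n\ge3$, the boundary of $D$ can be taken $C^\infty$, and strongly pseudoconvex outside a single circle.*

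Two cases are not settled here: smooth pseudoconvex domains of infinite type in $\mathbb C^2$, and the case $p=2$ in arbitrary finite type domains of dimension at least three.

## 1. The Bergman measure of Green balls

In this section we estimate the *Bergman measure* $d\beta=K(z,z)\,d\nu$ of the sets that will replace Kobayashi balls. Euclidean balls are denoted by $B(z,\rho)$. The letters $c$, $C$ denote positive constants that may change from line to line, and $C_n$ depends only on $n$.

The pluricomplex Green function $g_D(\cdot,z)$ is the supremum of the negative plurisubharmonic functions $u$ on $D$ such that $u-\log\|\cdot-z\|$ is bounded above near $z$. It is upper semicontinuous on $D\times D$ (see [K, Corollary 6.2.6]). For $r\in(0,1)$ consider the open sets
$$S(z,r)=\{g_D(\cdot,z)<\log r\},\qquad S^*(w,r)=\{z\mid w\in S(z,r)\},\qquad N(w,r)=\bigcup_{z\in S^*(w,r)}S(z,r),$$
and put
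$$V_r(D)=\sup_{w\in D}\beta\bigl(N(w,r)\bigr).$$

We shall use an estimate of Herbort [He2], with the sharp constant found by Błocki [B1, B2]; it is stated in this form in [T].

**Lemma 1.1:** *If $D\subset\subset\mathbb C^n$ is pseudoconvex, then for all $f\in A^2(D)$, $z\in D$ and $r\in(0,1)$*
$$|f(z)|^2\le r^{-2n}K(z,z)\int_{S(z,r)}|f|^2\,d\nu.$$

We shall also use Hörmander's theorem for non-smooth weights (see [B2]). Let $\psi$ be plurisubharmonic on $\mathbb C^n$, and let $\alpha$ be a $\bar\partial$-closed $(0,1)$-form with $L^2_{\rm loc}$ coefficients. If $i\bar\alpha\wedge\alpha\le H\,i\partial\bar\partial\psi$ with $H\ge0$ locally bounded, then $\bar\partial v=\alpha$ has a solution with $\int|v|^2e^{-\psi}d\nu\le\int He^{-\psi}d\nu$.

The next lemma bounds the Bergman measure by the dimension of a space of polynomials.

**Lemma 1.2:** *Let $\mathcal F$ be a bounded set of polynomials of degree at most $d$ such that*
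$$\sigma(x,y)=\sup_{Q\in\mathcal F}|Q(x)-Q(y)|$$
*satisfies $\sigma(x,y)\ge c\|x-y\|$. Let $D\subset\subset\mathbb C^n$ be a domain and $w\in D$, and assume that $\sigma(\cdot,w)\ge1$ on $\partial D$. Then*
$$\beta\bigl(\{x\in D\mid\sigma(x,w)\le\tfrac12\}\bigr)\le C_nd^{\,n}.$$

*Proof:* Since $\mathcal F$ is bounded, $\sigma$ is locally Lipschitz and $\sigma(y,w)\le C(1+\|y\|)^d$. Put $\omega=(1+\sigma(\cdot,w))^{-2n-2}$, and let $\mathcal H$ be the space of entire functions in $L^2(\omega\,d\nu)$. Its elements are polynomials of degree at most $d(n+1)$, so its reproducing kernel satisfies
$$\int_{\mathbb C^n}K_{\mathcal H}(x,x)\,\omega(x)\,d\nu(x)=\dim\mathcal H\le(n+2)^nd^{\,n}.$$
We have $\omega\ge(2/3)^{2n+2}$ on $\{\sigma(\cdot,w)\le1/2\}$. It therefore suffices to show that $K_D(x,x)\le C_nK_{\mathcal H}(x,x)$ whenever $x\in D$ and $\sigma(x,w)\le1/2$.

Fix such an $x$. The function $u=\log\bigl(2\sigma(\cdot,x)\bigr)$ is plurisubharmonic, and $\{u<0\}$ does not meet $\partial D$. Hence any $f\in A^2(D)$, extended by zero, is holomorphic on $\{u<0\}$. Fix a smooth $\chi\colon\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,+\infty)$, and set
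$$\alpha=\bar\partial\bigl(\chi(u)f\bigr)=f\chi'(u)\,\bar\partial u,\qquad\psi=2nu+\log(1+e^{2u}).$$
Since $i\partial\bar\partial\psi\ge4e^{2u}(1+e^{2u})^{-2}\,i\partial u\wedge\bar\partial u$, Hörmander's theorem applies with $H=C|f|^2\mathbf 1_{\{-2\le u\le-1\}}$. We get $v$ with $\bar\partial v=\alpha$ and $\int|v|^2e^{-\psi}d\nu\le C_n\|f\|_2^2$.

Near $x$ the function $v$ is holomorphic and $e^{-\psi}$ is not integrable, so $v(x)=0$. Moreover $e^u\le2(1+\sigma(\cdot,w))$, so that $\omega\le C_ne^{-\psi}$. Thus $\tilde f=\chi(u)f-v$ is entire, $\tilde f(x)=f(x)$, and $\|\tilde f\|_{\mathcal H}^2\le C_n\|f\|_2^2$. This gives the required inequality between the kernels. ∎

**Definition 1.1:** A pseudoconvex domain $D\subset\subset\mathbb C^n$ is *algebraically supported* if there are $d\ge1$ and $0<\rho\le\operatorname{diam}D$ with the following property. For each $q\in\partial D$ there is a polynomial $P_q$ of degree at most $d$ which vanishes at $q$ and maps $D\cap B(q,\rho)$ into a simply connected subdomain of $\mathbb C\setminus\{0\}$.

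**Remark 1.1:** The domains in Theorem 0.1 are algebraically supported, with $\rho=\operatorname{diam}D$. Indeed they are pseudoconvex, and $q\in\partial D$ implies $F(q)\in\partial G$. So we can take $P_q=\ell\circ F$, where $\ell$ is complex affine, $\ell(F(q))=0$ and $\operatorname{Re}\ell<0$ on $G$.

**Proposition 1.3:** *Let $D\subset\subset\mathbb C^n$ be algebraically supported, with diameter $R$, and let $r=\rho/(192R)$. Then $V_r(D)\le C_nd^{\,n}$.*

*Proof:* Take $z\in D$ and a holomorphic $h\colon D\cap B(z,\rho/3)\to\Delta$ with $h(z)=0$. The function $\max\{\log|h|,\log(3\|\cdot-z\|/\rho)\}$, extended to the rest of $D$ by its second entry, is plurisubharmonic. It has a logarithmic pole at $z$ and is smaller than $\log(3R/\rho)$. Comparing it with $g_D(\cdot,z)$ we get
$$\frac{3\|x-z\|}{\rho}<\frac1{64}\quad\text{and}\quad|h(x)|<\frac1{64}\qquad\forall x\in S(z,r).\tag{1.1}$$

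Now fix $w\in D$. Let $\mathcal F$ consist of the linear functions $3\langle\cdot,v\rangle/\rho$ with $\|v\|=1$, and of the polynomials $Q_q=P_q/P_q(w)$ with $q\in\partial D\cap B(w,\rho/3)$. The corresponding $\sigma$ satisfies $\sigma(\cdot,w)\ge1$ on $\partial D$.

Let $\phi_q$ be a Riemann map from $\Delta$ onto the simply connected domain of Definition 1.1, with $\phi_q(0)=P_q(w)$. Then $h_q=\phi_q^{-1}\circ P_q$ maps $D\cap B(w,2\rho/3)$ into $\Delta$ and vanishes at $w$. Koebe's theorems give $|\phi_q'(0)|\le4|\phi_q(0)|$, and hence
$$|Q_q-1|\le16|h_q|\qquad\text{wherever }|h_q|\le\tfrac12.\tag{1.2}$$
By the Schwarz lemma the $Q_q$ are then uniformly bounded near $w$, and so $\mathcal F$ is bounded.

Let $x\in N(w,r)$, so that $x,w\in S(z,r)$ for some $z$. By (1.1) we have $B(z,\rho/3)\subset B(w,2\rho/3)$ and $3\|x-w\|/\rho<1/32$. Apply (1.1) to $h_q$ followed by an automorphism of $\Delta$. It shows that $h_q(x)$ and $h_q(w)=0$ both lie within pseudohyperbolic distance $1/64$ of $h_q(z)$. Hence $|h_q(x)|<1/32$, and (1.2) yields $\sigma(x,w)\le1/2$. The assertion follows from Lemma 1.2. ∎

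## 2. Carleson measures

The second inequality in (2.1) below is Thuc's argument [T]. The new point is the third one, where an integration in $x$ replaces the usual pointwise lower bound for $|K(x,z)|$.

**Theorem 2.1:** *Let $D\subset\subset\mathbb C^n$ be a pseudoconvex domain such that $V_r(D)<+\infty$ for some $r\in(0,1)$. For a finite positive Borel measure $\mu$ on $D$ the following statements are equivalent:*

(i) *$\mu$ is a Carleson measure of $A^2(D)$;*

(ii) *$B\mu$ is bounded;*

(iii) *$\hat\mu_r=\sup_{w\in D}\int_{S^*(w,r)}K(z,z)\,d\mu(z)$ is finite.*

*More precisely,*
$$\sup B\mu\le M_2(\mu)\le r^{-2n}\hat\mu_r\le r^{-4n}V_r(D)\sup B\mu.\tag{2.1}$$

*Proof:* The first inequality holds because $\|k_z\|_2=1$. Integrating Lemma 1.1 with respect to $\mu$ and using Tonelli's theorem we get
$$\int_D|f|^2d\mu\le r^{-2n}\int_D|f(w)|^2\int_{S^*(w,r)}K(z,z)\,d\mu(z)\,d\nu(w),$$
which gives the second.

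If $z\in S^*(w,r)$ then $S(z,r)\subset N(w,r)$. So Lemma 1.1 applied to $f=K(\cdot,z)$ yields
$$K(z,z)\le r^{-2n}\int_{N(w,r)}|K(x,z)|^2\,d\nu(x).$$
Integrating in $z$ we obtain
$$\int_{S^*(w,r)}K(z,z)\,d\mu(z)\le r^{-2n}\int_{N(w,r)}B\mu\;d\beta\le r^{-2n}V_r(D)\sup B\mu.\qquad∎$$

**Corollary 2.2:** *In an algebraically supported domain, $\mu$ is a Carleson measure of $A^2$ if and only if $B\mu$ is bounded. Moreover, Theorem 0.1 holds.*

*Proof:* Combine Theorem 2.1 with Proposition 1.3. In the setting of Theorem 0.1 we can take $r=1/192$, by Remark 1.1. ∎

**Remark 2.1:** The hypothesis in [T] is that for some $r\in(0,1)$ and $c>0$
$$|K(x,z)|^2\ge c\,K(x,x)K(z,z)\qquad\forall z\in D\quad\forall x\in S(z,r).\tag{2.2}$$
It is shown there that (2.2) holds in bounded domains with bounded intrinsic geometry, and in particular in strongly pseudoconvex domains. Let us check that (2.2) implies $V_{r'}(D)\le2$ for small $r'$.

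If $\|f\|_2=1$ and $f(z)=0$, then $\sqrt c\,|f/k_z|\le1$ on $S(z,r)$. Taking the maximum of $\log(r\sqrt c\,|f/k_z|)$ and $g_D(\cdot,z)$, and extending it by $g_D(\cdot,z)$, we see that the former function is bounded by the latter. Hence for $x\in S(z,r')$, $r'<r$, the sine of the angle between the complex lines spanned by $k_x$ and $k_z$ is at most $r'/(r\sqrt c)$. If $r'$ is small, the angle between the lines spanned by $k_x$ and $k_w$ is then at most $\pi/4$ for every $x\in N(w,r')$. This means $K(x,x)\le2|k_w(x)|^2$, and so $\beta(N(w,r'))\le2$.

## 3. Dependence on the exponent

In this section
$$D=\{z\in\mathbb C^3\mid\varphi(z_1,z_2)+|z_3|^2<1\},\qquad\varphi=|z_1|^6+|z_1z_2|^2+|z_2|^6.$$
This is the preimage of a ball under a polynomial map. Its boundary is compact, smooth and real analytic, and hence of finite type [DF]. For small $t>0$ and $0\le s\le1/4$ put
$$a=\sqrt{1-t},\qquad L=\log(1/t),\qquad x_{s,t}=(st^{1/6},0,a).$$
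The logarithmic factor in the next lemma is the one discovered by Herbort [He1] for $p=2$ and $s=0$.

**Lemma 3.1:** *For every $p>0$ there are $c,C>0$ such that, for all small $t$ and all $s\in[0,1/4]$,*
$$c\,s^p\,t^{-3}\le M_p(\delta_{x_{s,t}})\le C\,(s^p+L^{-1})\,t^{-3}.$$

*Proof:* Let $Z=\{\varphi<t/2\}\subset\mathbb C^2$. Then $Z\times\{|z_3-a|<t/5\}\subset D$. So if $\|f\|_p=1$, the function $g=f(\cdot,\cdot,a)$ satisfies $\int_Z|g|^pd\nu\le Ct^{-2}$.

The balanced domain $Z$ contains the set
$$\{t^{1/3}<|z_1|<t^{1/6}/2,\ |z_1z_2|<t^{1/2}/2\},$$
whose volume is at least $ctL$. Therefore $|g(0)|^p\le Ct^{-3}L^{-1}$.

The domain $Z$ also contains the bidisk $\{|z_1|<t^{1/6}/2,\ |z_2|<t^{1/3}\}$. Therefore $|g(z_1,0)|^p\le Ct^{-3}$ for $|z_1|\le t^{1/6}/4$, and the Schwarz lemma gives $|g(st^{1/6},0)-g(0)|^p\le Cs^pt^{-3}$. The upper bound follows.

For the lower bound take $f=z_1(1-az_3)^{-m}$, where $m$ is an integer with $mp>3+p/6$. We have
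$$\int_{\{\varphi<\tau\}}|z_1|^p\,d\nu\le\int_{|z_1|<\tau^{1/6}}\pi\tau|z_1|^{p-2}\,d\nu(z_1)=C\tau^{1+p/6}.$$
Recall from [R, Proposition 1.4.10] that
$$\int_\Delta\frac{(1-|\zeta|^2)^{\gamma}}{|1-\bar w\zeta|^{\lambda}}\,d\nu(\zeta)\le C(1-|w|^2)^{2+\gamma-\lambda}\qquad\text{if }\gamma>-1,\ \lambda>2+\gamma.\tag{3.1}$$
Hence $\|f\|_p^p\le Ct^{3+p/6-mp}$, whereas $|f(x_{s,t})|^p=s^pt^{p/6-mp}$. ∎

**Theorem 3.2:** *If $0<p<q<+\infty$, there is a Carleson measure of $A^q(D)$ which is not a Carleson measure of $A^p(D)$. Consequently, for a measure to be a Carleson measure of $A^p(D)$, boundedness of its Berezin transform is not sufficient if $p<2$, is necessary and sufficient if $p=2$, and is not necessary if $p>2$.*

*Proof:* Taking $s=L^{-1/q}$ in Lemma 3.1 we get
$$M_p(\delta_{x_{s,t}})\ge cL^{1-p/q}M_q(\delta_{x_{s,t}}).$$
So there are points $x_j\in D$ with $M_p(\delta_{x_j})\ge4^jM_q(\delta_{x_j})$. Put
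$$\mu=\sum_{j\ge1}2^{-j}M_q(\delta_{x_j})^{-1}\delta_{x_j}.$$
Then $M_q(\mu)\le1$, and in particular $\mu$ is finite, while $M_p(\mu)\ge2^j$ for every $j$. The last assertion now follows from Corollary 2.2. ∎

In particular, the condition on Kobayashi balls given in [AS], which does not involve $p$, can describe the Carleson measures of $A^p(D)$ for at most one value of $p$.

**Remark 3.1:** This domain does not satisfy (2.2), and so it does not have bounded intrinsic geometry. Indeed, fix $0<s<\min\{r,1/4\}$, and put $z=x_{0,t}$ and $x=x_{s,t}$. The disk $\zeta\mapsto(\zeta t^{1/6},0,a)$ shows that $x\in S(z,r)$. By rotation invariance $K(x,z)=K(z,z)$. Since $K(y,y)=M_2(\delta_y)$ for all $y\in D$, Lemma 3.1 gives
$$\frac{|K(x,z)|^2}{K(x,x)K(z,z)}=\frac{K(z,z)}{K(x,x)}\le\frac{C}{s^2L}\longrightarrow0\qquad\text{as }t\to0.$$

## 4. A perforated disk

We shall remove from $\Delta$ many tiny disks. They will make the Bergman kernel much larger on the diagonal, while changing the normalized kernels away from the holes in a way that remains bounded in $L^4$. The relation between the size and the spacing of the holes is the critical one in the homogenization theorem of Cioranescu and Murat [CiM], although we shall not use that theorem.

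For $j\ge1$ put
$$t_j=2^{-j},\qquad A_j=\{t_{j+1}<1-|z|\le t_j\},\qquad s_j=t_j\exp(-8^j),\qquad L_j=s_j^{-2}.$$
Let $\Lambda_j$ be the set of points $\lambda\in4s_j(\mathbb Z+i\mathbb Z)$ such that the closed square of center $\lambda$ and side $4s_j$, with sides parallel to the axes, lies in $A_j$. For $\lambda\in\Lambda_j$ put
$$B_\lambda=B(\lambda,s_j),\qquad H_\lambda=\overline{B(\lambda,s_je^{-L_j})},\qquad R_\lambda=B_\lambda\setminus H_\lambda.$$
The disks $\overline{B_\lambda}$ are pairwise disjoint and form a locally finite family in $\Delta$. For $1\le J\le\infty$ define
$$D_J=\Delta\setminus\bigcup_{j\le J}\bigcup_{\lambda\in\Lambda_j}H_\lambda,\qquad E=\Delta\setminus\bigcup_{j\ge1}\bigcup_{\lambda\in\Lambda_j}B_\lambda.$$
Each $D_J$ is a domain containing $E$. All constants in this section are absolute.

**Lemma 4.1:** *If $w\in D_J$ and $1-|w|>t_{J+1}$, where $t_\infty=0$, then $K_{D_J}(w,w)\ge c(1-|w|)^{-3}$.*

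*Proof:* Since $K_{D_J}(w,w)\ge1/\pi$, we can assume that $w\in A_j$ with $j\le J$ large. Write $s=s_j$. The Cauchy transform
$$\mathcal Ch(z)=\frac1\pi\int_\Delta\frac{h(\zeta)}{z-\zeta}\,d\nu(\zeta)$$
is bounded from $L^2(\Delta)$ to $L^4(\Delta)$, by Young's inequality. For $\lambda\in\Lambda_j$ we have
$$\frac1{z-\lambda}=s^{-2}\,\mathcal C\mathbf 1_{B_\lambda}(z)+\frac{\mathbf 1_{B_\lambda}(z)}{z-\lambda}\Bigl(1-\frac{|z-\lambda|^2}{s^2}\Bigr).$$
The last terms have disjoint supports, and their squared norms in $L^2(D_J)$ are at most $2\pi L_j=2\pi s^{-2}$. Hence $f=\sum_{\lambda\in\Lambda_j}a_\lambda/(z-\lambda)$ satisfies
$$\|f\|^2_{L^2(D_J)}\le Cs^{-2}\sum|a_\lambda|^2.$$
Choose $a_\lambda=s^2/\overline{(w-\lambda)}$, and put $\Sigma=\sum_{\lambda\in\Lambda_j}s^2|w-\lambda|^{-2}$. Then $f(w)=\Sigma$ and $\|f\|_2^2\le C\Sigma$, so that $K_{D_J}(w,w)\ge c\Sigma$.

If $100s\le\varrho\le t_j/12$, the set $A_j\cap\{\varrho<|z-w|\le2\varrho\}$ contains a disk of radius $\varrho/4$, and hence at least $c(\varrho/s)^2$ points of $\Lambda_j$. Summing over dyadic values of $\varrho$ we get $\Sigma\ge c\log(t_j/s_j)=c\,8^j$, as required. ∎

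**Lemma 4.2:** *For all $J\le\infty$ and $w\in D_J$,*
$$\|K_{D_J}(\cdot,w)-K_\Delta(\cdot,w)\|_{L^4(E)}^2\le C\,K_{D_J}(w,w).$$

*Proof:* Let $P$ be the Bergman projection of $\Delta$, which is bounded on $L^4(\Delta)$ (see [R, Theorem 7.1.4]). Extend the elements of $A^2(D_J)$ by zero. The reproducing property gives $P\,K_{D_J}(\cdot,w)=K_\Delta(\cdot,w)$. It is therefore enough to prove that
$$\|f-Pf\|_{L^4(E)}\le C\|f\|_2\qquad\forall f\in A^2(D_J).\tag{4.1}$$

For $\lambda\in\Lambda_j$ with $j\le J$, write $s=s_j$ and $L=L_j$. Split $f$ on $R_\lambda$ into its regular part $f_\lambda^+$ and its principal part $f^-_\lambda=\sum_{m\ge1}a_m(z-\lambda)^{-m}$; they are orthogonal in $L^2(R_\lambda)$. The function
$$f^*_\lambda=\sum_{m\ge1}a_ms^{-2m}\,\overline{(z-\lambda)}^{\,m}$$
agrees with $f_\lambda^-$ on $\partial B_\lambda$. Let $\tilde f$ be equal to $f^+_\lambda+f^*_\lambda$ on each of these disks $B_\lambda$, and to $f$ elsewhere. Then $\tilde f$ is locally Lipschitz on $\Delta$, and $h=\partial\tilde f/\partial\bar z$ vanishes outside the disks. We have
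$$\|h\|^2_{L^2(B_\lambda)}=\pi\sum_{m\ge1}m|a_m|^2s^{-2m},\qquad\|f^-_\lambda\|^2_{L^2(R_\lambda)}=2\pi\sum_{m\ge1}|a_m|^2s^{2-2m}\int_0^Le^{(2m-2)y}\,dy.$$
The last integral is at least $L+(m-1)L^2\ge ms^{-2}$. Hence $\|h\|_{L^2(\Delta)}\le\|f\|_2$. Note also that $\|f_\lambda^*\|_{L^2(B_\lambda)}\le\|h\|_{L^2(B_\lambda)}$.

Next, $\|f^+_\lambda\|^2_{L^2(B_\lambda)}\le2\|f\|^2_{L^2(R_\lambda)}$, so that $|f_\lambda^+|\le Cs^{-1}\|f\|_{L^2(R_\lambda)}$ on $H_\lambda$. Consequently
$$\int_{H_\lambda}|f^+_\lambda|^4\,d\nu\le CLe^{-2L}\|f\|^4_{L^2(R_\lambda)}\le C\|f\|^4_{L^2(R_\lambda)}.$$
Thus $v=\sum_\lambda\mathbf 1_{H_\lambda}f^+_\lambda$ satisfies $\|v\|_4\le C\|f\|_2$. These estimates also show that $\tilde f\in L^2(\Delta)$.

Now
$$f-\tilde f+v=\sum_\lambda\bigl(\mathbf 1_{R_\lambda}f^-_\lambda-\mathbf 1_{B_\lambda}f^*_\lambda\bigr).$$
Each term has only negative Fourier modes on the circles centered at $\lambda$, so the sum is orthogonal to $A^2(\Delta)$. Hence $Pf=P\tilde f-Pv$. Furthermore $\tilde f-\mathcal Ch\in A^2(\Delta)$. Since $f=\tilde f$ on $E$, we obtain
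$$f-Pf=\mathcal Ch-P\mathcal Ch+Pv\qquad\text{on }E,$$
and (4.1) follows. ∎

Put $\theta(z)=(1-|z|^2)^{-1/4}$. Let $\mu=\theta\,\mathbf 1_E\,\nu$, and let $\mu_J$ be the restriction of $\mu$ to $A_J$.

**Theorem 4.3:** *There are $c_0,C_0>0$ with the following properties.*

(i) *The finite measure $\mu$ satisfies $B\mu\le C_0$ on $D_\infty$, but it is not a Carleson measure of $A^p(D_\infty)$ for any $p>0$.*

(ii) *For $J<\infty$, the measure $\mu_J$ has compact support in $D_{2J}$ and satisfies $B\mu_J\le C_0$ on $D_{2J}$. Moreover, for every $p>0$ there is $k\in\mathbb N$ such that*
$$\int|z^k|^p\,d\mu_J>c_0\,2^{J/4-p}\int_\Delta|z^k|^p\,d\nu.\tag{4.2}$$

*Proof:* Let $(D,\mu')$ be either $(D_\infty,\mu)$ or $(D_{2J},\mu_J)$. Since $\theta\in L^2(\Delta)$, Lemma 4.2 and the Cauchy–Schwarz inequality give
$$B\mu'(w)\le C+\frac2{K_D(w,w)}\int|K_\Delta(z,w)|^2\,d\mu'(z).$$
By (3.1) the integral is at most $C(1-|w|)^{-9/4}$. So $B\mu'(w)\le C$ whenever Lemma 4.1 applies.

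The only other case is $D=D_{2J}$ and $1-|w|\le t_{2J+1}$. Then $K_D(w,w)\ge K_\Delta(w,w)\ge ct_J^{-4}$. On the other hand $|1-z\bar w|\ge t_{J+1}$ for $z\in A_J$, so the integral is at most $Ct_J^{-4}$. This proves the bounds on the Berezin transforms. The support of $\mu_J$ is contained in the compact subset $E\cap\overline{A_J}$ of $D_{2J}$.

Each $B_\lambda$ covers less than a quarter of its square, so $\nu(E\cap A_J)\ge ct_J$. Take $k=\lceil1/(pt_J)\rceil$. On $A_J$ we have $|z|^{kp}\ge2^{-p}/4$ and $\theta\ge c\,2^{J/4}$, whereas $\int_\Delta|z|^{kp}d\nu\le2\pi t_J$. This gives (4.2). Since $\mu\ge\mu_J$ for all $J$, it also gives $M_p(\mu)=+\infty$. ∎

The measure $\mu\otimes\nu$ on $D_\infty\times\Delta^{n-1}$ has Berezin transform $B\mu(z_1)$. Testing it on the functions $z_1^k$ proves the first assertion of Theorem 0.3.

## 5. A smooth counterexample

Let $m=n-1\ge2$, and let $B^m$ be the unit ball of $\mathbb C^m$. We first use the extra variable to turn the domains $D_{2J}$ into polynomially convex sets. We write $\mathcal O(Y)$ for the functions holomorphic near a compact set $Y$.

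**Lemma 5.1:** *For each $J\ge1$ there are a domain $G_J\subset\subset B\bigl((2^{-J},0,\dots,0),2^{-J-3}\bigr)\subset\mathbb C^m$ and a finite positive measure $\sigma_J$ with compact support in $G_J$ such that:*

(a) *$\nu(\partial G_J)=0$, and $\mathcal O(\overline{G_J})$ is dense in $A^2(G_J)$;*

(b) *for each $x\in\partial G_J$ there is $h\in\mathcal O(\overline{G_J})$ with $|h(x)|=1$ and $|h|<1$ on $G_J$;*

(c) *$B\sigma_J\le C_0$ on $G_J$;*

(d) *for each $p>0$ there is $f\in\mathcal O(\overline{G_J})$ with $\int|f|^pd\sigma_J>c_02^{J/4-p}\int_{G_J}|f|^pd\nu$;*

(e) *the compact set $X_J=\{0\}\cup\bigcup_{I\ge J}\overline{G_I}$ is polynomially convex.*

*Proof:* Let $q$ be the monic polynomial whose zeros are the centers of the holes of $D_{2J}$, and choose $\varepsilon>0$ with $\varepsilon|q|\le1/2$ on $\overline\Delta$. Consider the domain $D_{2J}\times(\varepsilon\Delta)^{m-1}$ with the measure $(\pi\varepsilon^2)^{m-1}\mu_J\otimes\delta_0$. Truncating Laurent and Taylor series in each factor gives (a). Suitable multiples of the coordinates and of the functions $1/(z_1-\lambda)$ give (b). Theorem 4.3(ii) gives (c) and (d).

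These four properties are preserved by the volume preserving map
$$z\mapsto\bigl(z_1,\ z_2+1/q(z_1),\ z_3,\dots,z_m\bigr).$$
Let $G$ be the image domain. We have $|z_2q(z_1)-1|\le1/2$ on $\overline G$, and hence on its polynomial hull. So $q(z_1)\ne0$ on the hull. By the Oka–Weil theorem, a function holomorphic near the hull has the same maximum modulus on the hull as on $\overline G$. Applying this to $z_1$, $1/(z_1-\lambda)$, $z_2-1/q(z_1)$ and $z_3,\dots,z_m$, we see that $\overline G$ is polynomially convex.

We obtain $G_J$ and $\sigma_J$ by a homothety and a translation, multiplying the measure by the real Jacobian.

It remains to prove (e). The projection of $X_J$ on the first axis lies in the union of $\{0\}$ with the disjoint disks $\overline{B(2^{-I},2^{-I-3})}$, $I\ge J$. This union is compact with connected complement, so it also contains the projection of the hull $\widehat{X_J}$. The characteristic function $\chi_I(z_1)$ of the $I$-th disk therefore defines an element of $\mathcal O(\widehat{X_J})$.

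If $x\in\widehat{X_J}$ lies over the $I$-th disk, the Oka–Weil theorem applied to $\chi_IP$ gives $|P(x)|\le\max_{\overline{G_I}}|P|$ for every polynomial $P$. Hence $x\in\overline{G_I}$. If $x_1=0$, the same argument with $1-\sum_{I=J}^N\chi_I$ gives $\|x\|\le2^{-N}$ for every $N\ge J$, and so $x=0$. ∎

Fix a smooth convex function $\chi\colon\mathbb R\to[0,+\infty)$ vanishing exactly on $(-\infty,1/2]$, with $\chi(1)=1$. To a continuous function $\varphi\ge0$ on $\overline{B^m}$ we associate the Hartogs domain
$$D_\varphi=\{(z,w)\in B^m\times\mathbb C\mid|w|^2<\omega_\varphi(z)\},\qquad\omega_\varphi(z)=e^{-\varphi(z)}\bigl(1-\chi(\|z\|^2)\bigr).$$
The next lemma transfers $\sigma_J$ to these domains in a way that is stable under perturbations.

**Lemma 5.2:** *Let $\varphi_0\ge0$ be continuous on $\overline{B^m}$, with zero set $X_J$. Then there are $\eta>0$ and a positive measure $\tau$ of mass at most $1$ with the following property. For every continuous $\varphi$ with $\varphi_0\le\varphi\le\varphi_0+\eta$, the measure $\tau$ has compact support in $D_\varphi$, and as a measure on $D_\varphi$ it satisfies*
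$$B\tau\le C_0+2,\qquad M_p(\tau)\ge c_02^{J/4-p}\quad\forall p\in[1/J,J].$$

*Proof:* Write $G$, $\sigma$, $X$ for $G_J$, $\sigma_J$, $X_J$, and let $M<+\infty$ be the Carleson constant of $\sigma$ for $A^2(G)$. Note that $\overline G$ is open and closed in $X$, and that $\omega_{\varphi_0}^k$ decreases to $\mathbf 1_X$ as $k\to\infty$. We shall take
$$\tau=\sigma\otimes\bigl(\mathbf 1_{\{r_1<|w|<r_2\}}\,\nu\bigr),$$
choosing first $r_1<1$, then $r_2\in(r_1,1)$, and finally $\eta$.

Let $\mathcal H_k^\varphi$ be the space of holomorphic functions in $L^2(B^m,\omega_\varphi^{k+1}d\nu)$, with reproducing kernel $K^\varphi_k$, and put
$$b_k(\varphi)=\sup_{z\in B^m}\frac1{K^\varphi_k(z,z)}\int|K^\varphi_k(\cdot,z)|^2\,d\sigma.$$
Expanding in powers of $w$ gives the well-known formula (see [Lig])
$$K_{D_\varphi}\bigl((z',w'),(z,w)\bigr)=\sum_{k\ge0}\frac{k+1}\pi K^\varphi_k(z',z)\,(w'\bar w)^k.$$
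The terms are orthogonal in $L^2(\tau)$. So, if $\tau$ has compact support in $D_\varphi$,
$$\int\bigl|K_{D_\varphi}(\cdot,(z,w))\bigr|^2d\tau=\sum_{k\ge0}\frac{k+1}\pi|w|^{2k}\,(r_2^{2k+2}-r_1^{2k+2})\int|K_k^\varphi(\cdot,z)|^2d\sigma,$$
and therefore
$$B\tau\le\sup_k\,(r_2^{2k+2}-r_1^{2k+2})\,b_k(\varphi).\tag{5.1}$$

*Choice of $r_1$.* Restriction from $\mathcal H_k^{\varphi_0}$ to $A^2(G)$ is a contraction, so $b_k(\varphi_0)\le M$. We claim that
$$\limsup_{k\to\infty}b_k(\varphi_0)\le C_0.\tag{5.2}$$
Take any points $z_k\in B^m$. Put $c_k=K_k^{\varphi_0}(z_k,z_k)^{-1/2}\le\nu(B^m)^{1/2}$ and $\kappa_k=c_kK^{\varphi_0}_k(\cdot,z_k)$. Every subsequence has a further subsequence along which $z_k\to z_0$, $c_k\to c_\infty$, and $\kappa_k|_G\to\kappa$ weakly in $A^2(G)$, with $\|\kappa\|_2\le1$. Since $\sigma$ has compact support, $\int|\kappa_k|^2d\sigma\to\int|\kappa|^2d\sigma$. So it suffices to show that $\int|\kappa|^2d\sigma\le C_0$.

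For every polynomial $P$ the reproducing property gives
$$\Bigl|c_kP(z_k)-\int_GP\,\overline{\kappa_k}\,d\nu\Bigr|^2\le\int_{B^m\setminus G}|P|^2\omega_{\varphi_0}^{k+1}\,d\nu.$$
In the limit,
$$\Bigl|c_\infty P(z_0)-\int_GP\bar\kappa\,d\nu\Bigr|^2\le\int_{X\setminus\overline G}|P|^2\,d\nu.$$
The set $X\cup\{z_0\}$ is polynomially convex. Given $f\in\mathcal O(\overline G)$, extend it by zero near the rest of this set and approximate it uniformly by polynomials. We get
$$\int_Gf\bar\kappa\,d\nu=\begin{cases}c_\infty f(z_0)&\text{if }z_0\in\overline G,\\0&\text{otherwise.}\end{cases}$$
If $z_0\notin\overline G$, then $\kappa=0$ by (a). If $z_0\in\partial G$, take $f=h^l$ with $h$ as in (b) and let $l\to\infty$; this gives $c_\infty=0$, and again $\kappa=0$. If $z_0\in G$, then (a) gives $\kappa=c_\infty K_G(\cdot,z_0)$; since $\|\kappa\|_2\le1$, (c) yields $\int|\kappa|^2d\sigma\le B\sigma(z_0)\le C_0$. This proves (5.2).

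We can thus fix $r_1$ so close to $1$ that $\pi(1-r_1^2)\,\sigma(G)\le1$ and
$$(1-r_1^{2k+2})\,b_k(\varphi_0)\le C_0+1\qquad\forall k\ge0.\tag{5.3}$$

*Choice of $r_2$.* Fix $p\in[1/J,J]$. By (d) and the Oka–Weil theorem there is a polynomial $P$ with $\int|P|^pd\sigma>c_02^{J/4-p}\int_X|P|^pd\nu$. For $f(z,w)=P(z)w^k$ we have
$$\frac{\int|f|^p\,d\tau}{\int_{D_{\varphi_0}}|f|^p\,d\nu}=\frac{(r_2^{pk+2}-r_1^{pk+2})\int|P|^p\,d\sigma}{\int_{B^m}|P|^p\,\omega_{\varphi_0}^{1+pk/2}\,d\nu}.$$
If we take first $k$ large and then $r_2$ close to $1$, this quotient exceeds $c_02^{J/4-p}$. The strict inequality persists, with the same $f$, for nearby $p$ and for larger $r_2$. By compactness a single $r_2<1$ works for all $p\in[1/J,J]$. Since $D_\varphi\subset D_{\varphi_0}$, this gives the lower bound for $M_p(\tau)$.

*Choice of $\eta$.* If $r_2^2<e^{-\eta}$, then $\tau$ has compact support in $D_\varphi$. The spaces $\mathcal H_k^\varphi$ and $\mathcal H_k^{\varphi_0}$ have the same elements. Their inner products are related by $\langle f,g\rangle_\varphi=\langle Tf,g\rangle_{\varphi_0}$, where the operator $T$ satisfies $e^{-(k+1)\eta}\le T\le1$. Hence $K_k^\varphi(\cdot,z)=T^{-1}K_k^{\varphi_0}(\cdot,z)$ and $K_k^\varphi(z,z)\ge K_k^{\varphi_0}(z,z)$. It follows that
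$$b_k(\varphi)^{1/2}\le b_k(\varphi_0)^{1/2}+M^{1/2}\bigl(e^{(k+1)\eta}-1\bigr).$$
Together with (5.1) and (5.3) this yields
$$(B\tau)^{1/2}\le(C_0+1)^{1/2}+M^{1/2}\sup_k\,r_2^{k+1}\bigl(e^{(k+1)\eta}-1\bigr).$$
The supremum tends to $0$ as $\eta\to0$, so $B\tau\le C_0+2$ for $\eta$ small. ∎

We can now complete the proof of Theorem 0.3.

**Theorem 5.3:** *For every $n\ge3$ there is a bounded pseudoconvex domain $D\subset\mathbb C^n$ with $C^\infty$ boundary, strongly pseudoconvex outside the circle $\{z=0,\ |w|=1\}$, which carries a finite positive Borel measure $\mu$ such that $B\mu$ is bounded and $M_p(\mu)=+\infty$ for all $p\in(0,+\infty)$.*

*Proof:* Since $X_J$ is polynomially convex, there is a smooth plurisubharmonic function $\psi_J\ge0$ on $\mathbb C^m$ which vanishes exactly on $X_J$ and is strictly plurisubharmonic elsewhere (see [S, Theorem 1.3.8]).

We choose positive numbers $\varepsilon_J$ inductively, starting with $\varepsilon_1=1$. Given $\varepsilon_1,\dots,\varepsilon_J$, the function $\varphi_J=\sum_{I\le J}\varepsilon_I\psi_I$ has zero set $X_J$. Let $\eta_J$ and $\tau_J$ be given by Lemma 5.2 applied to $\varphi_J$, and choose $\varepsilon_{J+1}$ so that
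$$\|\varepsilon_{J+1}\psi_{J+1}\|_{C^J(2B^m)}\le2^{-J}\min\{1,\eta_1,\dots,\eta_J\}.$$
Then $\varphi=\lim\varphi_J$ is smooth and plurisubharmonic on $2B^m$, vanishes at the origin, and is strictly plurisubharmonic outside the origin. Moreover $\varphi_J\le\varphi\le\varphi_J+\eta_J$ for all $J$.

The domain $D=D_\varphi$ has the smooth plurisubharmonic defining function
$$\varrho(z,w)=|w|^2e^{\varphi(z)}+\chi(\|z\|^2)-1.$$
At a boundary point with $w=0$ we have $\|z\|=1$. Since $\chi'(1)>0$, there $d\varrho\ne0$ and $\varrho$ is strictly plurisubharmonic. At a boundary point with $w\ne0$ we have $\partial\varrho/\partial w\ne0$, and the complex Hessian of $\varrho$ in the direction $(\xi,\zeta)$ is at least
$$|w|^2e^\varphi\Bigl(\sum\varphi_{j\bar k}\,\xi_j\overline{\xi_k}+\bigl|\partial\varphi(\xi)+\zeta/w\bigr|^2\Bigr).$$
This is positive definite if $z\neq0$. So $D$ has the stated geometric properties.

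Finally put $\mu=\sum_JJ^{-2}\tau_J$. By Lemma 5.2, $\mu$ is finite and $B\mu\le2(C_0+2)$. On the other hand, for each $p>0$ we have $M_p(\mu)\ge c_0J^{-2}2^{J/4-p}$ for all large $J$, and so $M_p(\mu)=+\infty$. ∎

**Remark 5.1:** In a smooth bounded pseudoconvex domain the normalized kernels tend weakly to zero at the boundary (see [T] and the references there). Each $\tau_J$ has compact support, and the series $\sum J^{-2}B\tau_J$ converges uniformly. Hence in Theorem 5.3 the Berezin transform of $\mu$ even tends to zero at $\partial D$.
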